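\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\begin{center}
{\bf\large Emergent Maxwell Equations}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{center}
{\bf\large Abstract}
\end{center}

The proposal that the photon is a Goldstone boson of broken Lorentz
symmetry is examined in the full nonlinear classical theory. Existing
derivations of Maxwell's equations impose Gauss's law on the initial data
and assume that the gauge potential stays smooth. Both assumptions are
removed here for the recently found positive-energy potential, which is
proportional to $\mu M^3(A^2/M^2-1)^3$. In any state of energy $\En$,
however large or rough the gauge potential, the current that violates
Maxwell's equations has integrated magnitude at most $3\En/M$. Its Coulomb
field has energy at most $\frac52(\mu\En^2/M^3)^{1/3}\En$. Both rates are
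optimal. The field strengths therefore approach those of electrodynamics
when either $M$ is large or $\mu$ is small, and static fields are shown to
be stable uniformly in time. It is also shown that the smoothness
assumption fails for every nontrivial localized disturbance in the usual
Gauss-law sector. A solution is nevertheless constructed in that sector for
all time. Its field strengths are unique and obey Maxwell's equations
exactly.

\newpage

\section{Introduction}

This note concerns an old idea: that the photon is massless because it is a
Goldstone mode, belonging to a vector condensate which breaks Lorentz
symmetry. Bjorken proposed it in 1963 \cite{bj63} and returned to it in
2001 \cite{bj01}. He then conjectured that noncovariant effects stay small
because the condensate $M$ is very large, while its potential has the form
$\mu M^3F(A^2/M^2)$ with $\mu$ very small. In support he showed, in tree
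approximation, that the Maxwell equations hold if Gauss's law is imposed at
one time. He left two worries about this argument. The action appears to be
unstable. And since large gauge potentials cost no energy, a small
coefficient in front of a gauge-violating term need not make its effects
small.

Much is now known about these models, which go back in other forms to Dirac
\cite{dirac} and Nambu \cite{nambu} and are often called bumblebee models
\cite{ks}. Kraus and Tomboulis treated them as effective field theories
\cite{kt}. The equivalence to gauge theory has been established in
Hamiltonian form \cite{bgpv}, for non-Abelian groups \cite{eu}, and in
perturbation theory \cite{em}. In each case the initial data are restricted
by hand. Jacobson and Mattingly observed that the vector field generically
forms caustics \cite{jm}, and arguments that assume smooth fields stop
there. This year Zhu, Li and Xiao \cite{zlx}, and then Bailey, Potting and
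Walter-Cardona \cite{bpw}, showed that a potential cubic in $A^2-M^2$ has
positive energy. The latter authors recover electrodynamics when $A^2=M^2$
initially. They also find shock-like singularities, and configurations for
which the equations are not hyperbolic. I know of no earlier bound on the
departure from electrodynamics for general data.

I will give such a bound, and so prove a tree-level form of Bjorken's
conjecture for the cubic potential. The potential and the positivity of its
energy are due to Refs.~\cite{zlx,bpw}. The new ingredient is that the
energy density controls the gauge-violating current point by point, with no
condition on the size or smoothness of $A_\nu$. This is shown in Section 2.
Section 3 uses it to bound the noncovariant effects, and Section 4 to prove
stability. Section 5 shows that caustics cannot be avoided and continues
the solution through them. Section 6 treats non-Abelian gauge bosons. The
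results are collected in Section 7, and Section 8 describes what remains
open.

\section{The Condensate Current}

We absorb the gauge coupling into the field and the parameters, and start
from
\begin{equation}
\mathcal{L}=\tfrac12(\vec E^2-\vec B^2)-j_\nu A^\nu+P(X),\qquad
X=A_0^2-\vec A^2 ,
\end{equation}
with $\vec E=-\dot{\vec A}-\nabla A_0$ and $\vec B=\nabla\times\vec A$. The
potential is $-P$. The source $j$ is smooth and conserved, and it stays in
a bounded region during any finite time. The field equations are
\begin{equation}
\nabla\cdot\vec E=j_0-K_0,\qquad
\dot{\vec E}=\nabla\times\vec B-\vec j+\vec K,\qquad
K^\nu=2P'(X)A^\nu .
\label{eom}
\end{equation}
They imply $\partial_\nu K^\nu=0$. The whole departure from electrodynamics
lies in the condensate current $K$. In particular Bjorken's Gauss-law field
is $\Gamma=\nabla\cdot\vec E-j_0=-K_0$. The first of Eqs.~(\ref{eom}) is an
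algebraic equation for $A_0$, and it does not force $\Gamma$ to vanish.

The energy is
\begin{equation}
H=\int d^3x\,\left[\tfrac12(\vec E^2+\vec B^2)+W\right],\qquad
W=K_0A_0-P .
\end{equation}
Indeed, for smooth fields $\dot P=K_0\dot A_0-\vec K\cdot\dot{\vec A}$, and
conservation of $K$ gives
\begin{equation}
\dot W+\nabla\cdot(A_0\vec K)=-\vec K\cdot\vec E .
\label{wdot}
\end{equation}
Adding Poynting's theorem, we find $\dot H=-\int\vec j\cdot\vec E$.

For the Mexican hat, $P=\pm\frac{\lambda}{4}(X-M^2)^2$, the energy is
unbounded below \cite{bgpv,bpw}, and it says nothing about $\Gamma$. To see
this, prescribe any smooth nonzero $\Gamma\ge0$ of compact support. Take
$\vec A=N\nabla\chi$, where $\chi$ has compact support and $|\nabla\chi|=1$
on the support of $\Gamma$. For large $N$ the equation $K_0=-\Gamma$ has
there a root $A_0=N+O(1/N)$, for which $W=-N\Gamma+O(1/N)$. Thus
$H\to-\infty$ at fixed $\vec E$ and $\vec B$, and by adding a transverse
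electric field we can bring $H$ back to zero. Arbitrarily large violations
of Gauss's law occur at zero energy, whatever $\lambda$ and $M$ may be.

From now on we use the cubic potential, with Bjorken's normalization:
\begin{equation}
P=\frac{\mu M^3}{3}\left(\frac{X}{M^2}-1\right)^3=\frac{\kappa}{3}\,\xi^3,
\qquad \xi=X-M^2,\qquad \kappa=\frac{\mu}{M^3}>0 .
\label{cubic}
\end{equation}
Then
\begin{equation}
K^\nu=2\kappa\xi^2A^\nu,\qquad W=\frac{\kappa}{3}\,\xi^2Z,\qquad
Z=5A_0^2+\vec A^2+M^2 .
\end{equation}
So $W\ge0$, with equality only on the hyperboloid $X=M^2$, and the ground
states break Lorentz symmetry \cite{zlx,bpw}.

Let $|A|=(A_0^2+\vec A^2)^{1/2}$, and likewise for other four-vectors.
Since $Z\ge|A|^2+M^2\ge2M|A|$, we have $W\ge M|K|/3$. Since also
$|\xi|\le Z$ and $|A|^2\le Z$, we have for $\xi\neq0$
\[
\frac{|K|^6}{W^5}=2^6\,3^5\,\kappa\,\frac{\xi^2|A|^6}{Z^5}
\le15552\,\kappa<5^6\kappa .
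\]
Therefore, \emph{for every value of $A_\nu$},
\begin{equation}
|K|\le\frac{3W}{M},\qquad |K|\le5\,\kappa^{1/6}W^{5/6}.
\label{key}
\end{equation}
A large gauge potential may still cost no energy, but in that case it
produces no current. This is the answer to the second of Bjorken's worries.
For a general odd power $\xi^n$ one has
$nW=P'[(2n-1)A_0^2+\vec A^2+M^2]$. The first inequality therefore holds,
with $n$ in place of 3, for any positive combination of odd powers up to
$n$.

Because smoothness will not last, we must say what a solution is. Initial
data are any $A_\nu$ and $\vec E$ of finite energy which satisfy the first
of Eqs.~(\ref{eom}). A \emph{solution}, on a finite or infinite time
interval, is a field $A_\nu\in L^6_{\rm loc}$ with three properties. Its
field strengths are weakly continuous in time with values in $L^2$, and
take the given initial values. Equations~(\ref{eom}) hold as distributions.
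And no energy is created:
\begin{equation}
H(t)\le H(0)-\int_0^t\!ds\int d^3x\;\vec j\cdot\vec E .
\label{adm}
\end{equation}
This is the usual admissibility condition of fluid mechanics, and it allows
shocks. Here and below, statements about $H$, $W$ and $K$ are meant for
almost every $t$, and $\|\cdot\|_p$ is the $L^p$ norm over space.

Since $\|\vec E\|_2\le\sqrt{2H}$, Eq.~(\ref{adm}) implies that up to time
$t$
\begin{equation}
H\le\En\equiv
\left(\sqrt{H(0)}+\frac1{\sqrt2}\int_0^t\|\vec j\|_2\,ds\right)^2 .
\end{equation}
When $\vec j=0$, the bound $\En$ is just the initial energy.

\section{Noncovariant Effects}

Integrating Eq.~(\ref{key}) over space gives, for any solution,
\begin{equation}
\|K\|_1\le\frac{3\En}{M},\qquad
\|K\|_{6/5}\le5\,\kappa^{1/6}\En^{5/6}.
\label{norms}
\end{equation}
The exponent $6/5$ is the one which controls electrostatic energy. The
sharp Sobolev inequality \cite{talenti} is
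$\|f\|_6^2\le\frac13(2/\pi)^{4/3}\|\nabla f\|_2^2$, and its constant is
less than $\frac15$. By duality the anomalous Coulomb field
$\vec E_\Gamma=\nabla\Delta^{-1}\Gamma$ satisfies
$\|\vec E_\Gamma\|_2^2\le\frac15\|\Gamma\|_{6/5}^2$. Hence
\begin{equation}
\int|\Gamma|\,d^3x\le\frac{3\En}{M},\qquad
\frac12\int\vec E_\Gamma^2\,d^3x\le
\frac52\left(\frac{\mu\En^2}{M^3}\right)^{1/3}\En .
\label{gauss}
\end{equation}
Gauss's law has not been assumed. It holds approximately because violating
it is expensive.

Only the numerical constants in Eq.~(\ref{gauss}) can be improved. Take
data with $j=0$, $\vec A=0$, $A_0=M+\alpha f(x/\ell)$ and
$\vec E=\vec E_\Gamma$, where $f\ge0$ is a fixed bump function. As
$\alpha\to0$, the densities $W$ and $MK_0$ agree to leading order
$\alpha^2$, while the field energy is of order $\alpha^4$. So
$\int|\Gamma|/H\to1/M$. If instead $\alpha\gg M$ and
$\kappa\alpha^4\ell^2\ll1$, then $\int W\sim\kappa\alpha^6\ell^3$ and the
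Coulomb energy is of order $\kappa^2\alpha^{10}\ell^5$. Their ratio is
$\kappa\alpha^4\ell^2\sim(\kappa H^2)^{1/3}$.

We must also bound the radiation emitted by $K$, which could accumulate
over time. Write $F=(\vec E,\vec B)$. Let $\bar F$ solve the true Maxwell
equations, with source $j$ and initial values
$(\vec E-\vec E_\Gamma,\vec B)$. These initial values obey Gauss's law. The
difference $(\vec e,\vec b)=F-\bar F$ satisfies
\[
(\partial_t^2-\Delta)\vec e=\dot{\vec K}+\nabla K_0,\qquad
(\partial_t^2-\Delta)\vec b=-\nabla\times\vec K .
\]
Initially $\vec e=\vec E_\Gamma$, while $\dot{\vec e}-\vec K$, $\vec b$ and
$\dot{\vec b}$ vanish. With $G(t)=\sin(t|\nabla|)/|\nabla|$, the solution is
\begin{align}
\vec e(t)&=\dot G(t)\vec E_\Gamma(0)+\int_0^t
\left[\dot G(t-s)\vec K(s)+G(t-s)\nabla K_0(s)\right]ds,\nonumber\\
\vec b(t)&=-\int_0^tG(t-s)\,\nabla\times\vec K(s)\,ds .
\label{duh}
\end{align}

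A measurement with resolution $\ell$ gives the convolution of $F$ with
$\varphi_\ell(x)=\ell^{-3}\varphi(x/\ell)$, where $\varphi$ is smooth and
supported in the unit ball. In the integrals of Eq.~(\ref{duh}), this
convolves $K$ with the free waves $\dot G(\tau)\varphi_\ell$ and
$G(\tau)\nabla\varphi_\ell$, where $\tau=t-s$. By Kirchhoff's formula
either wave, call it $w$, vanishes outside the shell
$\big||x|-\tau\big|\le\ell$ and decays as $1/\tau$. Thus
\[
\|w\|_\infty\le\frac{C}{\ell^2(\ell+\tau)},\qquad
\|w\|_6\le\frac{C}{\ell^{11/6}(\ell+\tau)^{2/3}},
\]
with $C$ depending only on $\varphi$. We pair these norms with $\|K\|_1$
and $\|K\|_{6/5}$ respectively, and integrate over $\tau$.

The remaining term is $\varphi_\ell*\dot G(t)\vec E_\Gamma(0)$. Its Fourier
integral is bounded by a constant times
$\|\Gamma(0)\|_1\int d^3k\,|\hat\varphi(\ell k)|/|k|$, hence by
$C\ell^{-2}\|\Gamma(0)\|_1$. By the Schwarz inequality it is also bounded
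by $C\ell^{-3/2}\|\vec E_\Gamma(0)\|_2$. Using Eqs.~(\ref{norms}) and
(\ref{gauss}), we conclude that \emph{for every solution, at every point
and time},
\begin{equation}
\big|\varphi_\ell*(F-\bar F)\big|\le C\sqrt{\frac{\En}{\ell^3}}\,
\min\left\{\frac{\sqrt{\En/\ell}}{M}\ln\Big(2+\frac t\ell\Big),\
\Big(\frac{\mu\En^2}{M^3}\Big)^{1/6}\Big(1+\frac t\ell\Big)^{1/3}\right\}.
\label{main}
\end{equation}

The prefactor is the field strength one gets by putting the energy $\En$
into a volume $\ell^3$. The field $\bar F$ obeys covariant equations in
which the condensate does not appear, and a conserved test current responds
only to field strengths. So Eq.~(\ref{main}) bounds the noncovariant
effects that such a probe can see. At fixed energy, either $M\to\infty$ or
$\mu\to0$ is enough to remove them. The canonical structure of these models
is discontinuous as the potential is switched off \cite{em}, but for the
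cubic potential the measured fields are not.

For orientation take $M=10^{18}$~GeV and $\mu/M=10^{-30}$, the ratio used
in Ref.~\cite{bj01}. A state of energy 10~TeV then has
$\int|\Gamma|\le3\times10^{-14}$, and its anomalous Coulomb energy is less
than $2\times10^{-19}$ of the total. For macroscopic systems it is useful
that only $\int W$ entered the derivation. One may replace $\En$ by any
bound on the energy stored in the condensate alone.

\section{Stability}

We turn to Bjorken's other worry. Positive energy alone does not show that
a solution which starts near a given electromagnetic field stays near it.
For this we use the relative-energy method of fluid mechanics \cite{rel}.

Let $\bar F$ now be any smooth, finite-energy Maxwell solution with source
$j$, bounded on finite time intervals. Define
\begin{equation}
\mathcal{R}(t)=\int d^3x\left[\tfrac12|F-\bar F|^2+W\right]
=H-\int F\cdot\bar F+\tfrac12\int|\bar F|^2 .
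\end{equation}
Testing the equations for $F$ against $\bar F$ gives
\[
\frac{d}{dt}\int F\cdot\bar F
=\int\left[(\vec K-\vec j)\cdot\bar{\vec E}-\vec j\cdot\vec E\right].
\]
No smoothness of $F$ is needed here. If the test function is cut off at
radius $\rho$, the terms containing a derivative of the cutoff are
$O(\|F\|_2\|\bar F\|_2/\rho)$, and the others converge because $K$ is
integrable. The energy of $\bar F$ changes at the rate
$-\int\vec j\cdot\bar{\vec E}$. Combining these facts with
Eq.~(\ref{adm}), the source cancels:
\begin{equation}
\mathcal{R}(t)\le\mathcal{R}(0)
-\int_0^t\!ds\int d^3x\;\vec K\cdot\bar{\vec E}.
\label{rel1}
\end{equation}

A direct estimate of the last term would allow exponential growth even in a
static field. We can do better by using conservation of $K$. Choose a
smooth potential $\bar A$ for $\bar F$, in any gauge such that
$|\bar A_0|\le M/6$ and $\partial_t\bar A$ is bounded on finite time
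intervals. The temporal gauge always qualifies. Then
\[
\frac{d}{dt}\int\bar A_0K_0
=\int\left(K_0\,\partial_t\bar A_0+\vec K\cdot\nabla\bar A_0\right).
\]
Subtracting the time integral of this from Eq.~(\ref{rel1}) gives
\[
\Big[\mathcal{R}-\int\bar A_0K_0\Big]_0^t
\le-\int_0^t\!ds\int d^3x\;K^\nu\partial_s\bar A_\nu .
\]
By Eq.~(\ref{key}), $\|K\|_1\le3\mathcal{R}/M$, so that
$|\int\bar A_0K_0|\le\mathcal{R}/2$. It follows that
\[
\mathcal{R}(t)\le3\mathcal{R}(0)
+\frac6M\int_0^t\|\partial_s\bar A\|_\infty\,\mathcal{R}(s)\,ds ,
\]
and Gronwall's inequality yields
\begin{equation}
\mathcal{R}(t)\le3\,\mathcal{R}(0)\,
\exp\left(\frac6M\int_0^t\|\partial_s\bar A\|_\infty\,ds\right).
\label{stab}
\end{equation}

There are two consequences. For a static field the exponent vanishes.
\emph{Every such field whose electrostatic potential is at most $M/6$ in
magnitude is stable in the energy norm, uniformly in time.} This covers the
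Coulomb field of a smooth source, and perturbations which violate Gauss's
law.

Second, suppose that initially $X=M^2$ and $F=\bar F$. Then
$\mathcal{R}(0)=0$, and \emph{every solution has $X=M^2$ and $F=\bar F$ at
all later times}. This is Bjorken's conclusion, now valid whatever
singularities the potential develops.

\section{Caustics}

It remains to ask whether solutions in this sector do become singular, and
whether they exist afterward. We take the positive sheet of the
hyperboloid,
\[
A_0=M+h(\vec A),\qquad h(\vec p)=\sqrt{M^2+\vec p^{\,2}}-M\ge0 .
\]
Let $\vec A(0)$ and $\vec E(0)$ be smooth and bounded with all their
derivatives, have finite energy, and obey Gauss's law. Let $F$ be the
Maxwell solution with these data. Its temporal-gauge potential is
$\vec a(t)=\vec A(0)-\int_0^t\vec E\,ds$. Any potential for $F$ with the
same $\vec A(0)$ can be written as
\begin{equation}
\vec A=\vec a+\nabla S,\qquad A_0=M-\dot S,\qquad S(0,x)=0 .
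\label{gauge}
\end{equation}
The constraint becomes a Hamilton--Jacobi equation, as Nambu noticed
\cite{nambu}:
\begin{equation}
\dot S+h(\vec a+\nabla S)=0 .
\label{hj}
\end{equation}

If $A_\nu$ is continuously differentiable, it has flow lines with velocity
$\vec\beta=\vec A/A_0$, where $|\vec\beta|<1$. The identity
$\nabla A_0=(\vec\beta\cdot\nabla)\vec A+\vec\beta\times\vec B$, together
with Eq.~(\ref{hj}), shows that along them
\begin{equation}
\frac{d\vec A}{dt}=-\vec E-\vec\beta\times\vec B,\qquad
\frac{dS}{dt}=L(\vec\beta)-\vec a\cdot\vec\beta ,
\label{flow}
\end{equation}
where $L(\vec v)=M(1-\sqrt{1-\vec v^2})$. The lines are therefore orbits of
charged particles \cite{dirac}, and they typically cross \cite{jm}. One
might hope to prevent this by making the field weak or by choosing
$\vec A(0)$ carefully. The following argument shows that for localized data
neither helps.

Set $j=0$, and let $\vec A(0)$ and $\vec E(0)$ vanish for $|x|\ge R$.
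Suppose that $A_\nu$ is continuously differentiable for all $t\ge0$. By
Kirchhoff's formula, $F$ is supported in the shell $\big||x|-t\big|\le R$,
and $|F|\le C/(R+t)$. (In this section constants may depend on the data and
on $M$.) It follows that $|\vec a|\le C/(R+|x|)$.

In the interior region $\mathcal{I}=\{t>|x|+R\}$, the field $\vec a$ is
independent of time. This static field has no curl, has divergence
$\nabla\cdot\vec A(0)$, and vanishes at infinity. Therefore
\begin{equation}
\vec a=\nabla\psi\quad\text{in }\mathcal{I},\qquad
\psi=\Delta^{-1}\nabla\cdot\vec A(0).
\label{psi}
\end{equation}
Put $u=S+\psi$. Since $\dot S\le0$, the function $u$ is bounded above. A
flow line in $\mathcal{I}$ stays there, and by Eq.~(\ref{flow}) its
velocity is constant and $du/dt=L(\vec\beta)$. This is compatible with the
upper bound only if $\vec\beta=0$. So $\vec A=0$ throughout $\mathcal{I}$,
and $u$ is constant there.

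To find the constant, follow the flow line which starts at a large radius
$\rho$. It remains at rest, with $S=0$, until $t=\rho-R$. During the next
time interval of length $4R$ the force on it is $O(1/\rho)$, and so are its
velocity and displacement. At $t=\rho+3R$ it is therefore in $\mathcal{I}$,
and by Eq.~(\ref{flow}) it arrives with $S=O(1/\rho^2)$. Since $\psi$
vanishes at infinity, letting $\rho\to\infty$ shows that the constant is
zero. Hence $\psi=-S$ in $\mathcal{I}$, which means that
\begin{equation}
\psi(x)=\int_0^\infty h\big(\vec A(t,x)\big)\,dt\ \ge0 .
\label{pos}
\end{equation}

But the source of $\psi$ in Eq.~(\ref{psi}) lies in the ball $|x|\le R$ and
has zero integral. So $\psi$ averages to zero over every larger concentric
sphere. Equation~(\ref{pos}) then forces $\vec A=0$ for $|x|>R$ at all
times. For $t>2R$ this region and $\mathcal{I}$ cover all of space, so that
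$\vec A$ and $F$ vanish everywhere. By energy conservation $F=0$ at all
times. Then $\vec A$ is constant along each flow line, and so it too
vanishes at all times. We conclude that \emph{every localized disturbance
in this sector, other than the vacuum itself, loses differentiability in a
finite time}.

The form of $P$ played no role. The conclusion applies equally to the
models of Nambu and Bjorken. For nontrivial data of this kind, an
equivalence proof that assumes smooth potentials covers only a finite time.

We now return to general sources and data in the Gauss-law sector, and
continue the solution. The tool is the standard variational formula for the
viscosity solution of a Hamilton--Jacobi equation \cite{visc}, which has
been put to similar use in modified gravity \cite{bv}. Define
\begin{equation}
S(t,x)=\inf_\gamma\int_0^t
\left[L(\dot\gamma)-\vec a(s,\gamma)\cdot\dot\gamma\right]ds ,
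\label{value}
\end{equation}
where the paths have $|\dot\gamma|\le1$ and $\gamma(t)=x$, and start
anywhere. Translating the paths shows that $S$ is Lipschitz in $x$, with
constant $\int_0^t\|\nabla\vec a\|_\infty ds$. Splitting them at time
$t-\delta$ gives
\[
S(t,x)=\inf_\gamma\Big\{S\big(t-\delta,\gamma(t-\delta)\big)
+\int_{t-\delta}^t
\left[L(\dot\gamma)-\vec a\cdot\dot\gamma\right]ds\Big\}.
\]
The integrand is bounded and $|\gamma(t-\delta)-x|\le\delta$, so $S$ is
locally Lipschitz in $t$ as well. It is therefore differentiable almost
everywhere.

At a point of differentiability, expand the last formula to first order in
$\delta$. Because $L$ is convex, straight paths suffice to this order, and
\[
\dot S=-\max_{|\vec v|\le1}
\left[(\vec a+\nabla S)\cdot\vec v-L(\vec v)\right]=-h(\vec a+\nabla S).
\]
Thus Eq.~(\ref{gauge}) defines a potential with $X=M^2$ almost everywhere.
It is bounded on finite time intervals, and it takes its initial values
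because $\nabla S=O(t)$. Derivatives of distributions commute, so its field
strength is exactly $F$, with no contribution from its discontinuities.
Moreover $K=W=0$, so Eqs.~(\ref{eom}) hold and Eq.~(\ref{adm}) is an
equality. \emph{This is a solution for all $t\ge0$}, and by Section 4 every
other solution with the same data has the same field strengths.

The continuation agrees with the smooth solution for as long as that
exists. For a smooth solution of Eq.~(\ref{hj}), the rate of change of $S$
along any path is at most the integrand in Eq.~(\ref{value}), and equality
holds on flow lines.

The caustics do not destroy the order in the condensate. For the localized
data considered above, the field $\vec a_T=\vec a-\nabla\psi$ vanishes in
$\mathcal{I}$, and so $\|\vec a_T\|_\infty\le C/(R+t)$. In
Eq.~(\ref{value}) the part $\nabla\psi$ contributes only endpoint terms,
while
$L(\vec v)-\vec a_T\cdot\vec v\ge-h(\vec a_T)\ge-\vec a_T^2/2M$. Hence for
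almost every $x$
\begin{equation}
\int_0^\infty\left(\sqrt{M^2+\vec A^2}-M\right)dt=-S(\infty,x)
\le2\|\psi\|_\infty+\frac1{2M}\int_0^\infty\|\vec a_T\|_\infty^2\,dt<\infty .
\label{relax}
\end{equation}
In this time-integrated sense the condensate returns to its original
direction.

\section{Non-Abelian Gauge Bosons}

Part of the argument extends to any compact gauge group, with dynamical
scalar matter whose potential is nonnegative. The bosonic sector of the
Standard Model is an example. We add the term (\ref{cubic}) to the
gauge-invariant Lagrangian, with $X=\sum_bA^b_\nu A^{b\nu}$. The matter
equations are unchanged, and the Yang--Mills equations acquire the current
$K^{b\nu}=2\kappa\xi^2A^{b\nu}$.

Because $K^b$ is proportional to $A^b$, the structure constants drop out of
both $D_\nu K^\nu$ and $\sum_b\vec K^b\cdot\vec E^b$. So Eq.~(\ref{wdot})
survives, and the total energy is that of the gauge theory plus $\int W$.
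The proof of Eq.~(\ref{key}) is the same, with the squares summed over $b$.
Therefore Eq.~(\ref{norms}) bounds the violation of the Yang--Mills
equations, including all the Gauss laws, in any state of energy $\En$.

The continuation also extends. Take a smooth solution of the gauge theory
in temporal gauge, with $\vec a^b$ and its first derivatives bounded on
finite time intervals. Make a gauge transformation along the first
generator, with parameter $S-Mt$. It acts on $A^1_\nu$ as in
Eq.~(\ref{gauge}) and rotates the other components among themselves. The
condition $X=M^2$ becomes
\[
M-\dot S=\sqrt{m^2+(\vec a^1+\nabla S)^2},\qquad
m^2=M^2+\sum_{b\ne1}(\vec a^b)^2 .
\]
Since $m$ is bounded and Lipschitz, Eq.~(\ref{value}) solves this as
before, with $\vec a^1$ in place of $\vec a$ and
$L=M-m\sqrt{1-\vec v^2}$. Every such solution of the gauge theory thus
occurs in the broken theory, for its whole lifetime. We have not proved
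non-Abelian versions of Eqs.~(\ref{main}) and (\ref{stab}).

\section{Summary}

The result of Ref.~\cite{bj01}, and of its later extensions, is that smooth
solutions which start out obeying Gauss's law obey Maxwell's equations. For
the cubic potential, in the classical theory, we have replaced this by the
following statements.

\begin{enumerate}
\item
Every finite-energy state obeys Gauss's law up to the errors in
Eq.~(\ref{gauss}), whose rates are optimal. Every solution stays close to a
Maxwell solution in the sense of Eq.~(\ref{main}). At fixed energy the
errors vanish as $M\to\infty$, and separately as $\mu\to0$. No bound on the
gauge potential is needed.
\item
Smooth Maxwell solutions obey the stability estimate (\ref{stab}). For
static fields with $|\bar A_0|\le M/6$ it is uniform in time.
\item
In the Gauss-law sector without sources, every nontrivial smooth
disturbance of compact support makes the potential singular in a finite
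time.
\item
For the smooth Gauss-law data of Section 5, of any size, a solution
nevertheless exists for all time. Its field strengths are unique and are
exactly those of electrodynamics.
\item
The bounds on the gauge-violating current, and the continuation through
caustics, hold for any compact gauge group.
\end{enumerate}

The first statement is false for the Mexican hat. A small coefficient in
front of the potential does protect electrodynamics, but whether it does so
depends on the shape of the potential.

\section{Outlook}

For data which violate Gauss's law, the estimates hold for as long as a
solution exists, and I have not shown that one exists for all time. No
well-posedness theorem for all such data should be expected, because the
equations are not everywhere hyperbolic \cite{bpw}. A different smooth
potential would not cure this. Positive energy requires $P'\ge0$
\cite{zlx}. If $P'$ has an isolated zero at $M^2$, then $\sqrt X\,P'$ must
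decrease at points just below it. At those points the squared speed of
short longitudinal waves, $P'/(P'+2XP'')$, is negative. For this reason it
matters that the estimates above make no use of hyperbolicity. They limit
what the instability can do to $\vec E$ and $\vec B$.

The larger open problem is the quantum theory. Like the equivalence
argument of Ref.~\cite{bj01}, everything here is in tree approximation. The
cubic form requires $P''(M^2)=0$, and loops may disturb this condition.
They may also generate gauge-violating derivative terms \cite{kt}, which I
have not included. Nor has the potential been derived from a theory of
interacting fermions.

The first inequality in Eq.~(\ref{key}) suggests what to ask of such a
theory. It says that a unit of charge carried by the condensate costs an
energy of order $M$, which is the classical form of a gap for charged
excitations. Most of the results above used nothing else. It would be
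valuable to find a microscopic model with a vector condensate in which this
gap survives quantization.

\begin{thebibliography}{99}

\bibitem{bj63} J.~D.~Bjorken, Ann.\ Phys.\ {\bf 24}, 174 (1963).

\bibitem{bj01} J.~Bjorken, ``Emergent gauge bosons,'' SLAC--PUB--9063,
hep-th/0111196.

\bibitem{dirac} P.~A.~M.~Dirac, Proc.\ R.\ Soc.\ A {\bf 209}, 291 (1951).

\bibitem{nambu} Y.~Nambu, Prog.\ Theor.\ Phys.\ Suppl., Extra Number, 190
(1968).

\bibitem{ks} V.~A.~Kosteleck\'y and S.~Samuel, Phys.\ Rev.\ D {\bf 40},
1886 (1989).

\bibitem{kt} P.~Kraus and E.~T.~Tomboulis, Phys.\ Rev.\ D {\bf 66}, 045015
(2002), hep-th/0203221.

\bibitem{bgpv} R.~Bluhm, N.~L.~Gagne, R.~Potting and A.~Vrublevskis, Phys.\
Rev.\ D {\bf 77}, 125007 (2008), arXiv:0802.4071.

\bibitem{eu} C.~A.~Escobar and L.~F.~Urrutia, arXiv:1506.06171 and
arXiv:1705.00528.

\bibitem{em} C.~A.~Escobar and A.~Mart\'{\i}n-Ruiz, ``On the equivalence
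between bumblebee models and electrodynamics in a non-linear gauge,''
arXiv:1703.01171.

\bibitem{jm} T.~Jacobson and D.~Mattingly, ``Gravity with a dynamical
preferred frame,'' gr-qc/0007031.

\bibitem{zlx} J.~Zhu, H.~Li and Z.~Xiao, ``Hamiltonian constraints on
spontaneous Lorentz symmetry breaking in the bumblebee model,''
arXiv:2604.06271.

\bibitem{bpw} Q.~G.~Bailey, R.~Potting and D.~T.~Walter-Cardona,
``Stability and dynamics of bumblebee models,'' arXiv:2610.21066.

\bibitem{talenti} G.~Talenti, Ann.\ Mat.\ Pura Appl.\ {\bf 110}, 353
(1976).

\bibitem{rel} C.~M.~Dafermos, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 70}, 167
(1979); E.~Wiedemann, ``Weak-strong uniqueness in fluid dynamics,''
arXiv:1705.04220.

\bibitem{visc} M.~G.~Crandall and P.-L.~Lions, Trans.\ Amer.\ Math.\ Soc.\
{\bf 277}, 1 (1983); L.~C.~Evans, {\it Partial Differential Equations}
(AMS, 1998), Chapter 10.

\bibitem{bv} P.~Brax and P.~Valageas, ``Goldstone models of modified
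gravity,'' arXiv:1611.08279.

\end{thebibliography}

\end{document}
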